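\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Generating the mapping class group by two torsion elements of prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $k\geq 3$, we prove that two conjugate elements of order $k$ generate the mapping class group of a closed oriented surface of sufficiently large genus $g$. It suffices that $g=3$ or $g\geq 17$ when $k=3$, that $g\geq 4$ when $k=4$, and that $g\geq (k-1)^2+1$ when $k\geq 5$. The number two is optimal, and the statement is false for $k=2$.
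\end{abstract}

\section{Introduction}

We write $\Sigma_g$ for the closed connected oriented surface of genus $g$ and $\M_g$ for the group of isotopy classes of its orientation-preserving homeomorphisms.

By the work of Dehn [De], Lickorish [Li] and Humphries [Hu], $2g+1$ Dehn twists generate $\M_g$. Much smaller generating sets can be made from torsion elements. Luo [Luo] found a finite generating set of involutions for $g\geq 3$. Brendle and Farb [BF] reduced its size to six. After work of Kassabov [Ka], Korkmaz [Ko3], Yildiz [Yi1], Guo, and Guo and Sun, the least number of involutions is known to be three for $g\geq 4$ and four for $g=3$; see [GS].

For higher orders, Monden [Mo] proved that three elements of order 3, and also four elements of order 4, generate $\M_g$ when $g\geq 3$. He asked for the least possible numbers. Yoshihara [Yo] treated order 6. Lanier [La] showed that three elements of order $k$ suffice if $k\geq 6$ and $g\geq (k-1)^2+1$, and that four elements of order 5 suffice if $g\geq 8$.

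Generating \emph{pairs} of torsion elements were found by Korkmaz [Ko1], with order $4g+2$, and by Yildiz [Yi2], with order $g$ or certain divisors of $g$. In these pairs the order tends to infinity with the genus. Korkmaz [Ko2] and Margalit [Mar, Question 4.2] asked for which $k$ two elements of order $k$ generate $\M_g$. We show that every $k\geq 3$ works once $g$ is large.

\begin{maintheorem}
The group $\M_g$ is generated by two conjugate elements of order $k$ in each of the following cases:
\begin{enumerate}
\item[(1)] $k=3$, and $g=3$ or $g\geq 17$;
\item[(2)] $k=4$ and $g\geq 4$;
\item[(3)] $k\geq 5$ and $g\geq (k-1)^2+1$.
\end{enumerate}
\end{maintheorem}

This answers Monden's question for order 4 in every genus $g\geq4$, and for order 3 in all but finitely many genera. It also replaces three generators by two throughout the range of Lanier's theorem quoted above. We do not settle the cases $k=3$, $4\leq g\leq 16$ and $k=4$, $g=3$. In the latter case we lower Monden's bound from four to three.

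Our generators are a periodic map $f$ and a conjugate $\psi f\psi^{-1}$. As in [Luo], [BF], [Mo] and [La], the aim is to produce elements $T_cT_d^{-1}$. Our way of passing from one such element to another follows Korkmaz [Ko3], and the rotations in Section 5 are those used by Lanier. The new difficulty is that, with only two generators, $\psi$ must have large support. We recover elements of small support from relations that hold on some parts of the surface and fail on others.

\section{Preliminaries}

Curves are simple, closed and taken up to isotopy. We denote the right-handed Dehn twist about $c$ by $T_c$, and we compose maps from right to left. We use the following standard facts; see [FM].

We have $uT_cu^{-1}=T_{u(c)}$, and twists about disjoint curves commute. If $c$ and $d$ meet once, their twists satisfy the braid relation, $T_cT_d(c)=d$, and $T_c(d)=T_d^{-1}(c)$. A \emph{chain} is a sequence of curves in which consecutive curves meet once and the others are disjoint. If a neighborhood of a chain $c_1,c_2,c_3$ has boundary $d\cup d'$, then
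\begin{equation}\label{chain}
(T_{c_1}T_{c_2}T_{c_3})^4=(T_{c_1}^2T_{c_2}T_{c_3})^3=T_dT_{d'}.
\end{equation}
For $g\geq 3$ the group $\M_g$ is perfect [Po]. We put
\[
r(u,v)=uvu(vuv)^{-1}.
\]

For a compact subsurface $A\subset\Sigma_g$, let $\M(A)$ be the subgroup of $\M_g$ represented by homeomorphisms supported in $A$. It equals $\M_g$ if the complement of $A$ consists of disks.

\begin{lemma}\label{band}
\begin{enumerate}
\item[(a)] Let $c_1,\dots,c_5$ be a chain such that $c_1,c_3,c_5$ bound a pair of pants, and let $A$ be a neighborhood of the union of the chain and the pants. Then $A$ has genus two and one boundary component, and the $T_{c_i}$ generate $\M(A)$.
\item[(b)] Let $A$ be connected of genus at least two. Suppose that a curve $c$ meets $A$ in a single arc and meets some curve in $A$ exactly once. Let $A'$ be a neighborhood of $A\cup c$. Then $\M(A)$ and $T_c$ generate $\M(A')$.
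\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are consequences of Humphries' theorem for surfaces with boundary [FM, Section 4.4]. Part (a) is its genus two case.

In (b), $A'$ is obtained from $A$ by attaching a band, whose cocore is a nonseparating arc of $A'$. By change of coordinates, a Humphries system for $A'$ can be placed so that just one of its curves meets the cocore, does so once, and meets $A$ in a nonseparating arc. Any two nonseparating arcs of $A$ with the same endpoints differ by a homeomorphism fixing $\partial A$. Hence this curve lies in the $\M(A)$-orbit of $c$.
\end{proof}

When applying part (b), we say that we \emph{add} $c$ to $A$.

Let $G$ be a subgroup of $\M_g$. For nonseparating curves, write $c\sim d$ if both $T_cT_d^{-1}$ and $T_c^{-1}T_d$ belong to $G$. This is an equivalence relation, and $G$ permutes its classes. Thus an element of $G$ preserves a class as soon as it maps one curve of the class into the class. Note also that if $G$ contains the commutator subgroup of the group generated by the twists about a chain, then all curves of the chain are equivalent.

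\begin{lemma}\label{cross}
Suppose that $c\sim d$ and $c'\sim d'$, that $c$ meets $c'$ once, and that $d,d'$ are disjoint from each other and from $c,c'$. Then $c\sim c'$.
\end{lemma}

\begin{proof}
The element $T_cT_d^{-1}T_{c'}T_{d'}^{-1}\in G$ fixes $d$ and sends $c$ to $c'$.
\end{proof}

\begin{lemma}\label{key}
Let $g\geq 3$, and suppose that $G$ preserves a class $\C$. Let $K$ be generated by $G$ and the twists about the curves of $\C$. If $K=\M_g$, then $G=\M_g$.
\end{lemma}

\begin{proof}
For $c,d\in\C$ we have $T_c^{\pm1}(d)=T_c^{\pm1}T_d^{\mp1}(d)\in\C$. So $K$ preserves $\C$, and $\C$ consists of all nonseparating curves. The elements $T_cT_d^{-1}$ with $c,d\in\C$ therefore generate a normal subgroup of $\M_g$ with cyclic quotient. This subgroup lies in $G$, and $\M_g$ is perfect.
\end{proof}

In the setting of Lemma~\ref{key}, we call a curve \emph{available} if its twist lies in $K$. The set of available curves is $K$-invariant. Since $T_v^{\pm1}T_u^{\pm1}(v)=u$ whenever $u$ meets $v$ once, we have the following rule.
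\begin{itemize}
\item[$(*)$] If $u$ meets $v$ once, and $v$ and $T_u^{\pm1}(v)$ are available, then $u$ is available.
\end{itemize}

Most of our surfaces are doubles of a sphere with round holes. We call the two halves of a double the \emph{top} and the \emph{bottom}. The double of an arc joining two holes is a curve, and homeomorphisms can be doubled as well.

Let $\Theta_k$ be the double of a sphere with $k$ equally spaced holes on the equator, indexed eastward by $\Z/k$. Let $W_k$ be defined in the same way, with one more hole at the south pole. Their genera are $k-1$ and $k$. On both surfaces, $b_i$ is the boundary of hole $i$, and $x_i$ is the double of the equatorial arc between holes $i-1$ and $i$. On $W_k$, the curve $a_i$ is the double of the meridian arc from hole $i$ to the south hole.

Thus $x_i$ meets $b_{i-1}$ and $b_i$ once, $a_i$ meets $b_i$ once, and there are no other intersections. The curves $a_{i-1},x_i,a_i$ bound a pair of pants, and the curves $a_i,b_i,x_i$ on $W_k$ include Lickorish's generating system. The rotation of order $k$ about the polar axis raises all indices by one.

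\section{Generating the mapping class group by two elements of order 3}

We assume $g\geq17$ until Section 3.4. Write $g=3m-1$, $3m$ or $3m+1$ with $m\geq 6$.

\subsection{Construction of the generators}

Start with $\Theta_{3m}$, and label its holes eastward by $(i,j)$, where $i\in\Z/3$ and $1\leq j\leq m$. Let $f$ be the rotation $(i,j)\mapsto(i+1,j)$. We call the region of longitudes occupied by the holes $(i,1),\dots,(i,m)$ \emph{sector} $i$. Let $e_{i,j}$ be the boundary of hole $(i,j)$.

The \emph{chord} $x_i(j,l)$ is the double of an arc running eastward in the northern hemisphere from the north point of hole $(i-1,j)$ to that of hole $(i,l)$. It meets $e_{i-1,j}$ and $e_{i,l}$ once and misses the other hole boundaries. Two chords are disjoint if their intervals of longitude are nested or have disjoint interiors.

Let $R_i$ be the double of the following homeomorphism, supported in a disk in sector $i$ away from the poles. It slides the holes $(i,1),\dots,(i,m-1)$ one step east along the equator, and it carries hole $(i,m)$ to the first position through the southern hemisphere.

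If $g=3m-1$, we take $\Sigma_g=\Theta_{3m}$ and put $\zeta_i=1$.

Otherwise, remove a small invariant disk about the top south pole. Remove a second one about the bottom south pole if $g=3m$, and about the bottom north pole if $g=3m+1$. Join the two new boundary circles by three orientable bands, permuted by $f$, so that band $i$ has both ends in sector $i$. The rotation angles of $f$ at the two chosen poles are opposite in the first case and equal in the second. Hence there are three boundary components in the first case and one in the second. Capping them with disks gives $\Sigma_g$, and $f$ extends with order 3.

In these two cases, let $\lambda_i$ be the following simple loop in sector $i$ and band $i$. It starts on the top at hole $(i,m)$, goes south to band $i$, and crosses the band. It then follows a meridian on the bottom to the west point of hole $(i,3)$, where it passes to the top. Finally it returns to hole $(i,m)$ along an arc $\eta_i$ in the southern hemisphere.

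Cut along $e_{i,m}$, push the top boundary circle once around $\lambda_i$, and reglue. Call the resulting mapping class $\zeta_i^{-1}$. It fixes $e_{i,m}$ and every curve disjoint from $e_{i,m}\cup\lambda_i$. The curve
\[
y_i=\zeta_i^{-1}(e_{i,3})
\]
is the band sum of $e_{i,3}$ and $e_{i,m}$ along $\eta_i$, so these three curves bound a pair of pants.

In all cases, make the choices equivariantly and put $\phi_i=R_i\zeta_i$. The three maps $\phi_i$ have disjoint supports, and $f\phi_if^{-1}=\phi_{i+1}$. Reading the second index of $e_{i,j}$ modulo $m$, we have
\begin{equation}\label{shift}
\begin{aligned}
\phi_i(e_{i,j})&=e_{i,j+1} &&(j\neq 3),\\
\phi_i(x_i(j,l))&=x_i(j,l+1) &&(l=1,2),\\
\phi_i(x_{i+1}(j,l))&=x_{i+1}(j+1,l) &&(3\leq j<m).
\end{aligned}
\end{equation}
Indeed, $\zeta_i$ fixes the curves on the left, and $R_i$ acts on them as stated. Moreover, $\phi_i$ fixes the chords $x_{i-1}(j,l)$ and the hole boundaries of the other sectors.

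Put
\[
\mu_i=T_{x_i(m-2,2)}T_{e_{i,m}},\qquad M_i=\mu_{i-1}\mu_i^{-1},\qquad \psi=\phi_0\mu_2 .
\]
Let $h=\psi f\psi^{-1}$ and $G=\langle f,h\rangle$. Then $G$ contains the three elements
\[
w_i=f^i(hf^{-1})f^{-i}=\phi_iM_i\phi_{i+1}^{-1},
\]
and it is generated by $f$ and any one of them.

\subsection{Generating differences of Dehn twists}

Consider the three mutually disjoint chains
\[
J_i=\bigl(x_i(m-1,2),\ e_{i-1,m-1},\ x_i(m-1,1),\ e_{i,1}\bigr),\qquad i\in\Z/3 .
\]

\begin{lemma}\label{three}
For each $i$, the four curves of $J_i$ are equivalent.
\end{lemma}

\begin{proof}
Let $Y=w_0w_2w_1$. Since the $\phi_i$ commute, $Y$ is the product of the conjugates of $M_0$, $M_2$ and $M_1$ by $\phi_0$, $\phi_0\phi_1^{-1}\phi_2$ and $\phi_2$, respectively. By (\ref{shift}),
\begin{align*}
Y={}&T_{x_2(m-2,2)}T_{e_{2,m}}T_{x_0(m-2,3)}^{-1}T_{e_{0,1}}^{-1}\\
&\cdot T_{x_1(m-1,1)}T_{e_{1,m-1}}T_{x_2(m-3,3)}^{-1}T_{e_{2,1}}^{-1}\\
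&\cdot T_{x_0(m-1,2)}T_{e_{0,m}}T_{x_1(m-2,2)}^{-1}T_{e_{1,m}}^{-1}.
\end{align*}
The twelve curves $x_i(m-2,2)$, $x_i(m-2,3)$, $x_i(m-3,3)$, $e_{i,m}$ are disjoint from each other and from all three chains. Here we use $m-3\geq3$.

Sending the standard generators $\sigma_1,\dots,\sigma_4$ of the braid group $B_5$ to the twists about $J_i$, we obtain a homomorphism
\[
B_5\times B_5\times B_5\times\Z^{12}\longrightarrow\M_g .
\]
Put $a=\sigma_1\sigma_4^{-1}$, $b=\sigma_2\sigma_4^{-1}$ and $c=\sigma_3$. We lift $Y$, $fYf^{-1}$ and $f^2Yf^{-2}$ to elements whose first three coordinates are
\[
(a,c,b),\qquad (b,a,c),\qquad (c,b,a).
\]
Let $H\subset B_5^3$ be generated by these triples. It is invariant under cyclic permutation of the factors. Since $aca^{-1}=\sigma_3\sigma_4\sigma_3^{-1}$, the elements $a,b,c$ generate $B_5$. So $H$ surjects onto each factor.

Applying $r$ to the first two triples gives $(1,r(c,a),r(b,c))\in H$. We claim that $r(b,c)$ normally generates $B_5$. In $B_5$ we have
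\[
bcb^{-1}=\sigma_3^{-1}\sigma_4^{-1}\sigma_2\sigma_3\sigma_2^{-1}\sigma_4\sigma_3,
\]
and this commutes with $c$. To see this, note that the curves $T_{c_2}^{-1}(c_3)=T_{c_3}(c_2)$ and $T_{c_4}^{-1}(c_3)=T_{c_3}(c_4)$ of a chain $c_2,c_3,c_4$ are disjoint. In braid terms, $\sigma_2^{-1}\sigma_3\sigma_2$ commutes with $\sigma_4^{-1}\sigma_3\sigma_4$, and conjugating by $\sigma_2$ gives the assertion.

In the quotient by $r(b,c)$ we have $bcb^{-1}=c^{-1}bc$. Hence $b$ commutes with $c$, and the braid relation gives $b=c$. Then $\sigma_2=\sigma_3\sigma_4$ commutes with $\sigma_1$. This forces all the $\sigma_j$ to be equal, and then trivial. The claim follows.

Thus $H$ surjects onto the product of the first and third factors, and by symmetry onto the product of any two factors. Given $u,v\in B_5$, choose elements $(1,u,*)$ and $(*,v,1)$ of $H$. Their commutator is $(1,[u,v],1)$, and the coordinate in $\Z^{12}$ of any commutator vanishes. So $G$ contains the commutator subgroup of the group generated by the twists about $J_1$. Conjugating by $f$ gives the other two chains.
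\end{proof}

\begin{lemma}\label{inv3}
There is a $G$-invariant class $\C$ containing all the $J_i$ and all the curves $e_{i,m}$, $x_i(m-2,2)$ and $x_i(m-2,3)$.
\end{lemma}

\begin{proof}
Let $\C$ be the class of $J_1$. The element $w_1$ fixes $e_{0,m-1}\in\C$, so it preserves $\C$. It also maps
\[
e_{1,m-1}\longmapsto e_{1,m}\longmapsto e_{1,1}\in\C .
\]
Hence $\C$ contains $e_{1,m}$ and $e_{1,m-1}$. The last curve belongs to $J_2=f(J_1)$, so $f$ preserves $\C$, and therefore so does $G$. Finally, $w_0$ maps $x_1(m-2,2)$ to $x_1(m-1,1)$ and $x_1(m-2,3)$ to $x_1(m-1,2)$.
\end{proof}

\subsection{Proof that the two elements generate}

\begin{theorem}
For $g\geq17$, the elements $f$ and $h$ generate $\M_g$.
\end{theorem}

\begin{proof}
Let $K$ be as in Lemma~\ref{key}, for the class $\C$ of Lemma~\ref{inv3}. The four curves occurring in $\phi_0M_0\phi_0^{-1}$ lie in $\C$. So $K$ contains $\phi_0\phi_1^{-1}$, and hence every $\phi_i\phi_j^{-1}$. Consequently, if an available curve misses one of the three supports, then its images under all the $\phi_i^{\pm1}$ are available.

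By (\ref{shift}), the chords $x_i(j,l)$ with $3\leq j\leq m$ and $1\leq l\leq3$ are available. So are all the $e_{i,j}$: move forward from $e_{i,1}$ to $e_{i,3}$, and backward from $e_{i,m-1}$ to $e_{i,4}$. If $g\neq3m-1$, then $y_i=\phi_i^{-1}(e_{i,4})$ is available too.

The chords
\[
x_i(j,1)\ \ (3\leq j\leq m),\qquad x_i(3,2)\qquad(i\in\Z/3),\qquad x_1(3,3),\quad x_2(3,3)
\]
are pairwise disjoint. Their arcs form a tree $\mathcal T$ whose vertices are all $3m$ holes. To \emph{grow along $\mathcal T$} will mean to add repeatedly a chord of $\mathcal T$ leading from an old hole to a new one, followed by the boundary of the new hole. Each such step satisfies the hypotheses of Lemma~\ref{band}(b).

Suppose that $g=3m-1$. The three chords $x_i(3,3)$ bound a pair of pants. Apply Lemma~\ref{band}(a) to
\[
x_0(3,3),\ e_{0,3},\ x_1(3,3),\ e_{1,3},\ x_2(3,3),
\]
add $e_{2,3}$, and grow along $\mathcal T$. We obtain a subsurface $A$ with $\M(A)\subset K$ whose complement consists of two disks. So $K=\M_g$.

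Suppose that $g\neq3m-1$. Apply Lemma~\ref{band}(a) to
\[
e_{0,3},\ x_1(3,2),\ y_0,\ x_1(m,1),\ e_{0,m},
\]
and add $e_{1,1}$ and $e_{1,2}$. Deleting $x_1(3,1)$ splits $\mathcal T$ into two trees, each containing one of the two chords just used. Grow along both trees.

The complement of the resulting subsurface in the top of $\Theta_{3m}$ is a disk, because $\eta_0$ joins the two trees. The top half of $x_1(3,1)$ cuts this disk into two, one of which misses the south pole. So this half can be isotoped into the subsurface, and we may add $x_1(3,1)$. We now have $\M(A)\subset K$, where $A$ is isotopic to $\Theta_{3m}$ minus the two removed disks.

Finally, the available curve $\phi_i(x_{i+1}(m,1))$ runs once over band $i$, otherwise lies in $A$, and meets $e_{i,1}$ once. Adding these three curves leaves only the capping disks. Again $K=\M_g$, and Lemma~\ref{key} completes the proof.
\end{proof}

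\subsection{The genus is 3}

\begin{theorem}
The group $\M_3$ is generated by two conjugate elements of order 3.
\end{theorem}

\begin{proof}
Let $f$ be the rotation of $W_3$, and write $A_i,B_i,X_i$ for the twists about $a_i,b_i,x_i$. Put $\psi=B_0A_0A_1^{-1}X_2^{-1}$ and $G=\langle f,\psi f\psi^{-1}\rangle$. Then $G$ is generated by $f$ and
\[
w=\psi f\psi^{-1}f^{-1}=PQ^{-1}A_2,\qquad P=B_0A_0X_0,\quad Q=B_1A_1^2X_2 .
\]
The chains $a_0,b_0,x_0$ and $a_1,b_1,x_2$ are disjoint from each other and from $a_2$. Their neighborhoods have total Euler characteristic $-4$, so they have the same boundary up to isotopy. Hence $P$, $Q$, $A_2$ commute, and $P^4=Q^3$ by (\ref{chain}). Thus $G$ contains
\[
U=w^{-3}=PA_2^{-3}\qquad\text{and}\qquad V=f^{-1}w^{-4}f=B_0A_0^2X_1A_1^{-4}.
\]
Conjugating $U^{-1}V$ by $f$ and $f^2$, we see that $G$ contains
\[
N_1=A_0^3X_1^{-1}\cdot A_1A_2^{-4}X_2,\qquad N_2=A_0^{-4}X_0\cdot A_1^3A_2X_2^{-1}.
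\]

A neighborhood of $b_0\cup a_0\cup x_0\cup x_1$ is a torus bounded by $a_1,a_2,x_2$. The star relation [Ge] reads $(B_0A_0X_0X_1)^3=A_1A_2X_2$. Put $S=B_0A_0X_0B_0X_1$. One application of $X_1B_0X_1=B_0X_1B_0$ turns the left side of the star relation into $S^2A_0X_0$.

Now $P^2$ interchanges $a_0$ and $x_0$, so $P^2X_1=SA_0X_0$ commutes with $A_0X_0$. Therefore $(P^2X_1)^2=A_0X_0A_1A_2X_2$, and
\[
(U^2N_1^{-1})^{-2}=A_0^2X_0^2\cdot A_1A_2^3X_2 .
\]
Conjugating by $f$ and $f^2$ gives two more elements of $G$:
\[
N_3=A_0^3X_0X_1^2\cdot A_1^2A_2,\qquad N_4=A_0X_1\cdot A_1^3A_2^2X_2^2 .
\]

Let $Z=\langle A_1,A_2,X_2\rangle$, a central subgroup of $L=\langle A_0,B_0,X_0,X_1\rangle Z$, and let $H=G\cap L$. From $N_1$ and $N_2$, the group $HZ$ contains $X_1A_0^{-3}$ and $X_0A_0^{-4}$. From $N_3$ and $N_4$, it then contains $A_0^{13}$ and $A_0^4$. So it contains $A_0,X_0,X_1$ and, by $U$, also $B_0$. Thus $HZ=L$ and $[L,L]=[H,H]\subset G$.

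It follows that $a_0,b_0,x_0,x_1$ lie in one class. This class is preserved by $f$, since $f(x_0)=x_1$. It is then preserved by $w$, since $w(a_2)=a_2$. It contains Lickorish's curves, so Lemma~\ref{key} applies.
\end{proof}

\section{Generating the mapping class group by two elements of order 4}

In this section $g=4+n$ with $n\geq0$.

\subsection{Construction of the generators}

A quarter turn of the torus $\mathbb R^2/\Z^2$ fixes $o=(0,0)$ and $o'=(\frac12,\frac12)$. Take $n$ such tori and form their connected sum with $W_4$. The point $o$ of the first torus is attached to the top north pole of $W_4$, and the point $o$ of torus $l$ is attached to the point $o'$ of torus $l-1$. With the directions of rotation chosen to match, we obtain a map $f$ of order 4 on $\Sigma_g$. Put $\rho=f^2$.

Let $d\subset W_4$ be the double of the arc from hole 0 to hole 2 through the north pole. Let $\gamma_1$ be the curve obtained by joining $d$, through the neck, to the horizontal circle through $o$ in the first torus. For $2\leq l\leq n$, obtain $\gamma_l$ in the same way from the horizontal circles through $o'$ in torus $l-1$ and through $o$ in torus $l$. The $\gamma_l$ are $\rho$-invariant, pairwise disjoint, and disjoint from all the $a_i$. Put
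\[
\zeta=T_{\gamma_1}\cdots T_{\gamma_n},\qquad \chi_i=T_{b_i}T_{a_i}T_{x_i}T_{b_i},\qquad \chi=\chi_1\chi_3\zeta .
\]
The maps $\chi_1$ and $\chi_3$ have disjoint supports, so $\chi$ commutes with $\rho$. Also $\chi$ fixes $a_0$ and $a_2$, and $\chi(a_1)=x_1$, $\chi(a_3)=x_3$. Finally, put
\[
\tau=T_{a_0}T_{a_1}T_{b_1}^{-1},\qquad h=(\tau\chi)f(\tau\chi)^{-1},\qquad G=\langle f,h\rangle .
\]
The point of this choice is that $h^2=\tau\rho\tau^{-1}$ does not involve $\chi$.

\subsection{Generating differences of Dehn twists}

\begin{lemma}\label{four}
All the curves $a_i,b_i,x_i$ lie in one class, and $G$ preserves it.
\end{lemma}

\begin{proof}
Let $A,B$ be the standard generators of the braid group $B_3$, and put $Z=AB^{-1}$. Map the factors of $B_3^4$ to the four commuting groups $\langle T_{a_i},T_{b_i}\rangle$, $i=0,1,2,3$. The element $u=h^2\rho\in G$ and its conjugate $u'=fuf^{-1}$ are represented by
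\[
u=(A,Z,A^{-1},Z^{-1}),\qquad u'=(Z^{-1},A,Z,A^{-1}).
\]
The automorphism $\theta$ of $B_3$ given by $A\mapsto A^{-1}$, $B\mapsto AB^{-1}A^{-1}$ inverts both $A$ and $Z$. So every element of $H=\langle u,u'\rangle\subset B_3^4$ has the form $(s,t,\theta(s),\theta(t))$. The group $H$ surjects onto the second factor.

The first two coordinates of $u'u$ are $B$ and $AZ$. Hence those of $r(u,u'u)$ are $1$ and $r(Z,AZ)$. We claim that $r(Z,AZ)$ normally generates $B_3$. In the quotient we have $ZAZ=AZ^2A$, that is,
\[
B^{-1}A^2B^{-1}=AB^{-1}AB^{-1}A .
\]
Multiply on the right by $BA^{-1}$ and use $B^{-1}A^jB=AB^jA^{-1}$ twice. This gives $B^{-1}A=A^2B^2A^{-3}$, or $A^4=(BA^2B)B$. Since $BA^2B$ commutes with $A$, so does $B$. Then $A=B$ and $A^4=A^5$, which proves the claim.

Therefore $(1,t,1,\theta(t))\in H$ for every $t\in B_3$. Taking $t=A$ and $t=B$, and conjugating by $f$, we obtain
\[
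a_1\sim a_3,\qquad a_0\sim a_2,\qquad b_0\sim T_{a_2}(b_2).
\]

Next, $h(a_2)=\tau(x_3)=x_3$, while $h(a_0)=\tau(x_1)=T_{a_1}T_{x_1}(b_1)$. Call the latter curve $v$. Then $v\sim x_3$. The curve $v$ meets $a_1$ once and misses $a_3$ and $x_3$. We apply Lemma~\ref{cross} three times:
\begin{itemize}
\item the pairs $(a_1,a_3)$ and $(v,x_3)$ give $a_1\sim x_3$;
\item the pairs $(x_3,a_1)$ and $(T_{a_2}(b_2),b_0)$ give $b_0\sim a_1$;
\item the pairs $(b_0,a_1)$ and $(a_0,a_2)$ give $a_0\sim b_0$.
\end{itemize}
So $a_0,a_1,b_0,x_3$ lie in one class. It is $f$-invariant because $f(a_0)=a_1$, and hence it contains all the $a_i,b_i,x_i$. It is $h$-invariant because $h(a_2)=x_3$.
\end{proof}

\subsection{Proof that the two elements generate}

\begin{theorem}
For $g\geq4$, the elements $f$ and $h$ generate $\M_g$.
\end{theorem}

\begin{proof}
Let $K$ be as in Lemma~\ref{key}. It contains $\tau\chi_1\chi_3$, and hence $\zeta f\zeta^{-1}$. Let $S_l$ be the connected sum of $W_4$ and the first $l$ tori, minus a disk at the point where the next torus would be attached. We show by induction that $\M(S_l)\subset K$.

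For $l=0$, apply Lemma~\ref{band}(a) to $a_0,b_0,x_1,b_1,a_1$ and add $x_2,b_2,x_3,b_3$.

Suppose that $\M(S_{l-1})\subset K$ with $1\leq l\leq n$. Then $\gamma_1,\dots,\gamma_{l-1}$ are available. So $K$ contains $\zeta'f\zeta'^{-1}$, where $\zeta'=T_{\gamma_l}\cdots T_{\gamma_n}$. Let $v$ be $b_3$ if $l=1$, and the horizontal circle at height $\frac14$ in torus $l-1$ otherwise. Then $v$ misses $\gamma_l,\dots,\gamma_n$, while $f(v)$ meets $\gamma_l$ once and misses the later ones. Thus
\[
\zeta'f\zeta'^{-1}(v)=T_{\gamma_l}(f(v)),
\]
and $\gamma_l$ is available by $(*)$.

Add $\gamma_l$ to $S_{l-1}$. The new subsurface is bounded by the horizontal circles at heights $\pm\frac14$ in torus $l$, so these circles are available. Their images under $f$ are vertical circles, and adding one of them gives $S_l$.

Hence $K\supset\M(S_n)=\M_g$, and Lemma~\ref{key} applies.
\end{proof}

\section{Generating the mapping class group by two elements of order $k\geq5$}

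Let $k\geq5$ and $g=sk+t(k-1)$, where $s\geq1$, $t\geq0$ and $n=s+t\geq2$. Every integer at least $(k-1)(k-2)$ is a nonnegative integral combination of $k$ and $k-1$. So every $g\geq(k-1)^2+1$ has this form.

\subsection{Construction of the generators}

Arrange $s$ copies of $W_k$ and $t$ copies of $\Theta_k$ in a row, with a copy of $W_k$ first. Form their connected sum by attaching the bottom north pole of each piece to the top north pole of the next, matching longitudes. The rotations combine to a map $f$ of order $k$ on $\Sigma_g$.

We denote the curves of piece $l$ by $a_i^l,b_i^l,x_i^l$, omitting $a_i^l$ if the piece is $\Theta_k$. We abbreviate $p_i=b_i^1$ and $q_i=a_i^1$. For $l<n$, let $y_i^l$ be the band sum of $b_i^l$ and $b_i^{l+1}$ along the meridian through the neck. The curves $y_i^l$ and $b_i^l$ are all pairwise disjoint. The curve $y_i^l$ meets $a_i^j,x_i^j,x_{i+1}^j$ once each for $j=l,l+1$, and it misses the remaining curves. Put
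\[
X_i=\prod_{l=2}^nT_{x_i^l}T_{a_i^l},\qquad E_i=T_{b_i^2}\prod_{l=1}^{n-1}T_{y_i^l},\qquad
\psi_i=T_{p_{i+1}}T_{p_{i-1}}X_iT_{q_i}E_i .
\]
Among the elements $T_{p_i},T_{q_i},X_i,E_i$, the only pairs that fail to commute are
\begin{equation}\label{pairs}
(T_{p_i},T_{q_i}),\qquad (T_{q_i},E_i),\qquad (E_i,X_i),\qquad (E_i,X_{i+1}).
\end{equation}
In particular, $\psi_i$ commutes with $\psi_j$ unless $j=i\pm1$. Also $f\psi_if^{-1}=\psi_{i+1}$.

Our generators are $f$ and $h=\psi_0f\psi_0^{-1}$. The next lemma allows us to work with the larger group $G=\langle f,\psi_0\rangle$. Its proof is the familiar argument for finite generation of the Bestvina--Brady groups [BB].

\begin{lemma}\label{normal}
The subgroup $\langle f,h\rangle$ is normal in $G$, with cyclic quotient.
\end{lemma}

\begin{proof}
Let $N$ be generated by all the $\psi_i\psi_j^{-1}$. Since $hf^{-1}=\psi_0\psi_1^{-1}$, we have $\langle f,h\rangle=\langle f,N\rangle$.

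As $k\geq5$, the element $\psi_i$ commutes with $\psi_{i+2}$ and $\psi_{i+3}$, so the commutation graph of the $\psi_i$ is connected. Hence $N$ is generated by the elements $u=\psi_i\psi_j^{-1}=\psi_j^{-1}\psi_i$ that come from commuting pairs. It follows that $N$ also contains every $\psi_i^{-1}\psi_j$.

For $\epsilon=\pm1$, conjugating such a $u$ by $\psi_0^\epsilon$ has the same effect as conjugating it by $\psi_0^\epsilon\psi_i^{-\epsilon}\in N$. Moreover $\psi_0^\epsilon f\psi_0^{-\epsilon}=\psi_0^\epsilon\psi_1^{-\epsilon}f$. So $\psi_0$ normalizes $\langle f,N\rangle$.
\end{proof}

\subsection{Generating differences of Dehn twists}

From now on $\sim$ refers to $G=\langle f,\psi_0\rangle$.

\begin{lemma}
All the curves $p_i,q_i,x_i^2$ lie in one class, and $G$ preserves it.
\end{lemma}

\begin{proof}
Write $\psi_0=T_{p_1}\psi'$. By (\ref{pairs}), $\psi_1\psi'\psi_1^{-1}$ is the conjugate of $\psi'$ by $T_{p_0}X_1$. The element $\psi_2$ commutes with each of $\psi'$, $T_{p_0}$ and $X_1$. Therefore
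\[
(\psi_1\psi_0\psi_1^{-1})\,\psi_2\,(\psi_1\psi_0\psi_1^{-1})^{-1}\psi_2^{-1}=T_cT_{\psi_2(c)}^{-1},
\qquad c=\psi_1(p_1)=T_{q_1}(p_1).
\]
On a neighborhood of $p_1\cup q_1$, the map $\psi_2$ acts as $T_{p_1}$. So $\psi_2(c)=q_1$. Conjugating $T_cT_{q_1}^{-1}$ by $\psi_2$ once and twice gives $T_{p_1}^{-1}T_{q_1}$ and $T_{q_1}T_{p_1}^{-1}$. Thus $p_1\sim q_1$. Let $\C$ be their class.

Since $\psi_2(p_1)=p_1$ and $\psi_2\psi_1(p_1)=q_1$, both $\psi_2$ and $\psi_1$ preserve $\C$. Put $x=x_2^2$. Then $\C$ contains
\[
v=\psi_1(q_1)=X_1(y_1^1)\qquad\text{and}\qquad v'=\psi_2(v)=T_x(v).
\]
The curve $v$ meets $x$ once. So $T_vT_{v'}^{-1}\in G$ sends $v'$ to $x$, and it fixes $p_1$. Hence $x\sim p_1$.

Finally, $f(v)\sim p_2$, and $f(v)=X_2(y_2^1)$ meets $x$ once. Lemma~\ref{cross}, applied to $(x,p_1)$ and $(f(v),p_2)$, gives $p_1\sim p_2$. So $f$ preserves $\C$ too.
\end{proof}

\subsection{Proof that the two elements generate}

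\begin{theorem}\label{thmk}
Let $k\geq5$ and $g=sk+t(k-1)$ with $s\geq1$, $t\geq0$ and $s+t\geq2$. Then $f$ and $h$ generate $\M_g$.
\end{theorem}

\begin{proof}
Since $\M_g$ is perfect, Lemmas~\ref{normal} and \ref{key} reduce the theorem to showing that $K=\M_g$. The group $K$ contains $D_i=X_iE_i$. The curve $\psi_1^{-1}(q_1)=T_{y_1^1}^{-1}(q_1)$ is available, so the $y_i^1$ are available by $(*)$. We obtain the other curves in three steps, each time using $f$ to vary the lower index.

First, suppose that the $x_i^j$ are available for $2\leq j\leq l$, where $l<n$. Then
\[
u_l=D_0^{-1}(x_0^l)=E_0^{-1}(x_0^l)
\]
is available. It misses the curves of $E_1$ and meets $x_1^{l+1}$ once. The only other curves of $X_1$ that it can meet are $x_1^{l-1}$ and $x_1^l$. Removing these available twists from $D_1(u_l)=X_1(u_l)$ and applying $(*)$, we find that $x_1^{l+1}$ is available. So the $x_i^l$ are available for all $l\geq2$.

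Second, $u_l=E_0^{-1}(x_0^l)$ is now available for every $2\leq l\leq n$. The curves of $E_0$ that meet $x_0^l$ are $y_0^{l-1}$, together with $y_0^l$ if $l<n$ and $b_0^2$ if $l=2$. Applying $(*)$ for $l=n,n-1,\dots,2$ in turn shows that all the $y_0^l$ and $b_0^2$ are available.

Third, we now have $X_0\in K$. Applying $(*)$ to $X_0(y_0^{l-1})$ for $l=2,\dots,n$ in turn shows that all the $a_0^l$ are available.

For $l\geq2$, let $\Gamma_l$ be the chain
\[
x_1^l,\ b_1^l,\ x_2^l,\ \dots,\ b_{k-2}^l,\ x_{k-1}^l,
\]
continued by $b_{k-1}^l,a_{k-1}^l$ if piece $l$ is $W_k$. Let $S_l$ be the connected sum of the first $l$ pieces, minus a disk at the last bottom north pole.

Apply Lemma~\ref{band}(a) to $p_0,q_0,y_0^1,x_1^2,b_0^2$, and add the rest of $\Gamma_2$ in order. Then, for each $i\neq0$, add $y_i^1$ and $q_i$. This is allowed because $y_i^1$ runs parallel to $b_i^2$ in the second piece, and so it can be isotoped to meet the current subsurface in one arc. We obtain a subsurface of $S_2$ with full genus and one boundary component. Hence $\M(S_2)\subset K$.

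Suppose that $\M(S_l)\subset K$ with $2\leq l<n$, and add $y_0^l$. The new subsurface contains $b_0^{l+1}$ up to isotopy, so all the $b_i^{l+1}$ are available. Adding $\Gamma_{l+1}$ gives $\M(S_{l+1})\subset K$. By induction, $K=\M_g$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Remarks}

\subsection{Low genus}

Genus 3 is the only genus $g\geq3$ missing from part (2) of the Main Theorem. There we have the following weaker statement.

\begin{proposition}
The group $\M_3$ is generated by three conjugate elements of order 4.
\end{proposition}

\begin{proof}
Let $f$ be the rotation of $\Theta_4$. Let $d$ be the curve on the top that encloses holes 0 and 1 and the equatorial arc between them. Put $\psi=T_{x_1}T_d$ and $h=\psi f\psi^{-1}$, and let $G$ be generated by $f$, $h$ and $T_{b_0}fT_{b_0}^{-1}$.

Since $T_{b_0}T_{b_1}^{-1}\in G$, all the $b_i$ lie in one class. Each of the three generators sends $b_2$ to $b_3$, so $G$ preserves this class. From $h(b_3)=T_{x_1}(b_0)$ we see that the $x_i$ are available. Then $T_dfT_d^{-1}\in K$, and it sends $x_1$ to $T_d(x_2)$. So $d$ is available. Apply Lemma~\ref{band}(a) to $b_0,x_0,d,x_2,b_1$, add $b_2$ and $x_3$, and use Lemma~\ref{key}.
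\end{proof}

\subsection{Lower bound}

The group $\M_g$ is not cyclic, so the number of generators in the Main Theorem cannot be lowered. Two involutions generate a quotient of the infinite dihedral group, whereas $\M_g$ contains nonabelian free groups. Hence, for a fixed integer $k\geq2$, two elements of order $k$ generate $\M_g$ for all large $g$ if and only if $k\geq3$.

For orders 3 and 4, the least number of generators is two or three in every genus $g\geq3$. The cases left undecided are the following.

\begin{question}
Do two elements of order 3 generate $\M_g$ for $4\leq g\leq16$? Do two elements of order 4 generate $\M_3$?
\end{question}

\begin{thebibliography}{Luo}
\bibitem[BB]{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, Invent. Math. 129 (1997), 445--470.
\bibitem[BF]{BF} T. E. Brendle and B. Farb, Every mapping class group is generated by 6 involutions, J. Algebra 278 (2004), 187--198.
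\bibitem[De]{De} M. Dehn, Die Gruppe der Abbildungsklassen, Acta Math. 69 (1938), 135--206.
\bibitem[FM]{FM} B. Farb and D. Margalit, A Primer on Mapping Class Groups, Princeton University Press, 2012.
\bibitem[Ge]{Ge} S. Gervais, A finite presentation of the mapping class group of a punctured surface, Topology 40 (2001), 703--725.
\bibitem[GS]{GS} Q. Guo and D. Sun, The involution rank of $\mathrm{MCG}(\Sigma_3)$ is four, arXiv:2610.22774.
\bibitem[Hu]{Hu} S. P. Humphries, Generators for the mapping class group, Lecture Notes in Math. 722, Springer, 1979, 44--47.
\bibitem[Ka]{Ka} M. Kassabov, Generating mapping class groups by involutions, preprint, 2003.
\bibitem[Ko1]{Ko1} M. Korkmaz, Generating the surface mapping class group by two elements, Trans. Amer. Math. Soc. 357 (2005), 3299--3310.
\bibitem[Ko2]{Ko2} M. Korkmaz, Minimal generating sets for the mapping class group of a surface, Handbook of Teichm\"uller Theory, Vol. III, Eur. Math. Soc., 2012.
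\bibitem[Ko3]{Ko3} M. Korkmaz, Mapping class group is generated by three involutions, arXiv:1904.08156.
\bibitem[La]{La} J. Lanier, Generating mapping class groups with elements of fixed finite order, J. Algebra 511 (2018), 455--470; arXiv:1710.04680.
\bibitem[Li]{Li} W. B. R. Lickorish, A finite set of generators for the homeotopy group of a 2-manifold, Proc. Cambridge Philos. Soc. 60 (1964), 769--778.
\bibitem[Luo]{Luo} F. Luo, Torsion elements in the mapping class group of a surface, arXiv:math/0004048.
\bibitem[Mar]{Mar} D. Margalit, Problems, questions, and conjectures about mapping class groups, arXiv:1806.08773.
\bibitem[Mo]{Mo} N. Monden, Generating the mapping class group by torsion elements of small order, arXiv:0911.5080.
\bibitem[Po]{Po} J. Powell, Two theorems on the mapping class group of a surface, Proc. Amer. Math. Soc. 68 (1978), 347--350.
\bibitem[Yi1]{Yi1} O. Yildiz, Generating the mapping class group by three involutions, preprint, 2020.
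\bibitem[Yi2]{Yi2} O. Yildiz, Generating mapping class group by two torsion elements, arXiv:2003.05789.
\bibitem[Yo]{Yo} K. Yoshihara, Generating mapping class groups of surfaces by torsion elements, preprint.
\end{thebibliography}

\end{document}
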